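\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sand}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sg}{\mathrm{S}\Gamma}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\two}{\vec{2}_{2n\times 2n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{order}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{Symmetric Sandpiles and Their Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrent sandpiles on the $2n\times2n$ grid that are symmetric in both
midlines form a group. By a theorem of Florescu, Morar, Perkinson, Salter, and
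Xu, its order is the number $2^na_n^2$ of domino tilings of the $2n\times2n$
checkerboard. We study its structure. We show that (i) the group is
$(\Z/2)^n\oplus A_n\oplus A_n$, where $A_n$ is the sandpile group of a
triangular grid; (ii) $A_n$ needs at most $(2n+1)/5$ generators, with equality
exactly when $2n+1=5\cdot3^s$; and (iii) $y$ generators suffice for only
$O(X(\log y/\log X)^{\delta})$ of the integers $n\le X$, for an absolute
$\delta>0$. The last result extends to rectangles of any fixed shape. The same
authors proved that the order of the all-twos configuration divides $a_n$ and
asked when equality holds. We prove that it holds only on a set of density
zero. A standard conjecture on the least prime in a progression implies that
the set is finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the group that underlies a count of sandpiles by domino
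tilings. In the Abelian Sandpile Model~\cite{Dhar}, grains of sand sit on the
vertices of a finite graph. A vertex holding at least as many grains as it has
edges may fire, passing one grain along each edge, and grains that reach a
distinguished sink vertex are lost. Every configuration settles to a unique
stable one. The stable configurations that keep reappearing as sand is added at
random are called \emph{recurrent}. Under addition followed by stabilization
they form a finite abelian group, the \emph{sandpile group}.

Florescu, Morar, Perkinson, Salter, and Xu~\cite{FMPSX} considered the
recurrents on a rectangular grid that are symmetric in both midlines. Their main
theorems identify the order of this subgroup with a number of domino tilings,
weighted if a side is odd, and with products of Chebyshev and trigonometric
values. For the $2n\times2n$ grid the order is the number of domino tilings of
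the $2n\times2n$ checkerboard. This number is $2^na_n^2$ with $a_n$
odd~\cite{Ciucu,Pachter}, and $a_n$ is the order of the sandpile group
$\sand(P_n)$ of a triangular grid $P_n$.

Their work began with a question of Irena Swanson, which leads to the order of
$\two$, the configuration with two grains on every vertex. They proved that this
order divides $a_n$, found that it equals $a_n$ for $n\le5$ but not for $n=6$,
and asked when equality holds \cite[\S6]{FMPSX}. Comparing the sequences A065072
and A256046 of~\cite{OEIS} gives the following values.
\[
\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
a_n/\ord(\two)&1&1&1&1&1&5&1305&1&37&41&1
\end{array}
\]
Equality holds in seven of these eleven cases. We will see that this is
misleading.

Several papers treat the structure of grid sandpile groups. Dhar, Ruelle, Sen,
and Verma~\cite{DRSV} showed that the full group of the $L\times L$ grid needs
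exactly $L$ generators; the prime~$2$ already accounts for this. Akyar,
Delchev, Lupercio, Serrano, and Shkolnikov~\cite{ADLSS} presented the group of a
rectangle as a quotient of a polynomial ring. For each fixed odd prime $p$ they
described its $p$-primary part through common roots of two Chebyshev
polynomials. The power of $2$ in the order of the all-ones configuration on a
square was found in~\cite{Akyar}. The paper~\cite{Two} shows for every rectangle
that this order is the exponent of the symmetric subgroup, and determines the
$2$-primary part of that subgroup. The question about $a_n$ involves all odd
primes at once, and as far as we know it has remained open.

Here are our results. Write $g_n$ for the least number of generators of
$\sand(P_n)$.
\begin{enumerate}
\item The group of symmetric recurrents on the $2n\times2n$ grid is isomorphic
to $(\Z/2)^n\oplus\sand(P_n)\oplus\sand(P_n)$ (Theorem~\ref{thm:structure}).
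This lifts the count $2^na_n^2$ to the level of groups. It is a short step from
\cite{FMPSX,ADLSS,Two}, and it prepares the next three results.
\item For every $n$ we have $g_n\le(2n+1)/5$, with equality if and only if
$2n+1=5\cdot3^s$ for some $s\ge0$ (Theorem~\ref{thm:most}).
\item There is an absolute $\delta>0$ such that, for all $X,y\ge2$,
\[
\#\{n\le X: g_n\le y\}\ll X\left(\frac{\log y}{\log X}\right)^{\delta}.
\]
Moreover, $g_n\gg n/\log n$ for a positive proportion of~$n$. The corresponding
statements hold for the symmetric recurrents on rectangles of any fixed shape,
in all three parity cases of~\cite{FMPSX} (Theorem~\ref{thm:typical}).
\item The order of $\two$ equals $a_n$ for only $O(X/(\log X)^{\delta})$ of the
integers $n\le X$. For a positive proportion of $n$ it is smaller than $a_n$ by
a factor exponential in $n$ (Theorem~\ref{thm:order}).
\end{enumerate}
Thus the equality asked about in~\cite{FMPSX} almost never holds. We expect that
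it holds only finitely often, but we do not prove this unconditionally. We show
that it would follow if, for all large odd $N$, the least prime congruent to~$1$
modulo $4N$ were at most $\frac13N^{4/3}$.

The idea of the proofs is as follows. Put $N=2n+1$. A point of the curve
\begin{equation}\label{eq:curve}
x+x^{-1}+y+y^{-1}=4
\end{equation}
over $\F_p$ with $x^N=y^N=-1$ and $x,y\ne-1$ gives a symmetric harmonic function
modulo~$p$ on the grid, and so contributes to the $p$-rank of the group. An
auxiliary polynomial with triple zeros at such points bounds their number from
above. In the other direction, Weil's theorem produces many points when $p=kd+1$
for a divisor $d$ of $N$ and a small multiplier $k$. A sieve argument shows that
this happens for a positive proportion of the integers $d$ whose prime factors
lie in a given range. Disjoint ranges behave independently, so almost every $N$
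has such a divisor.

\medskip
\centerline{\sc outline}
\smallskip

\noindent\ref{sec:sandpiles} {\bf Sandpiles.} Notation, and the results
of~\cite{FMPSX} that we use.

\noindent\ref{sec:primes} {\bf Divisors and primes.} Almost every integer has a
large divisor $d$ such that $kd+1$ is prime for a small $k$.

\noindent\ref{sec:grid} {\bf Symmetric recurrents on the sandpile grid graph.}
The decomposition of the group, and the largest and the typical number of
generators.

\noindent\ref{sec:order} {\bf The order of the all-twos configuration.} It is
almost never $a_n$.

\noindent\ref{sec:conclusion} {\bf Conclusion.} Open problems.

\section{Sandpiles}\label{sec:sandpiles}

\subsection{Basics}
See~\cite{Holroyd} for background. Let $\Gamma$ be a connected graph with a
sink, nonsink vertex set $\tV$, and reduced Laplacian $\tD$. Sending a recurrent
configuration to its class is an isomorphism
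$\sand(\Gamma)\to\Z\tV/\tD\Z\tV$. The \emph{order} of a configuration is the
order of its class.

For a finite abelian group $A$ and a prime $p$, put
$\rk_pA=\dim_{\F_p}A/pA$. The least number of generators of $A$ is
$\max_p\rk_pA$. We write $\rk_{\mathrm{odd}}A$ for the maximum over odd~$p$,
which is the least number of generators of the odd part of $A$. If $A$ is the
cokernel of a square integer matrix, then $\rk_pA$ is the nullity of that matrix
modulo~$p$. Writing $\exp A$ for the exponent, we have
\begin{equation}\label{eq:index}
|A|/\exp A\ge p^{\,\rk_pA-1}.
\end{equation}
The largest power of $2$ dividing a positive integer $t$ is denoted $(t)_2$.
Constants implied by $O$ and $\ll$ are absolute unless a subscript says
otherwise.

\subsection{Symmetric configurations}
Suppose a finite group $H$ acts on $\Gamma$ and fixes the sink. By
\cite[\S2.2]{FMPSX}, the $H$-invariant recurrents form a subgroup
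$\sand(\Gamma)^H$, and the natural map gives an isomorphism
\begin{equation}\label{eq:fixed}
(\Z\tV)^H/\tD\bigl((\Z\tV)^H\bigr)\cong\sand(\Gamma)^H.
\end{equation}

The sandpile grid graph $\sg_{m\times n}$ is the $m\times n$ grid together with
a sink, joined to the boundary so that each grid vertex has degree~$4$. Let $G$
be the group generated by the reflections in the two midlines. For $M,N\ge2$ put
\[
K(M,N):=\sand\bigl(\sg_{(M-1)\times(N-1)}\bigr)^G.
\]
Let $V_N$ be the lattice of functions $c\colon\{0,\dots,N\}\to\Z$ with
$c(0)=c(N)=0$ and $c(j)=c(N-j)$. Define $L_N\colon V_N\to V_N$ by
\[
(L_Nc)(j)=2c(j)-c(j-1)-c(j+1)\qquad(0<j<N).
\]
The $G$-invariant integer vectors on the grid form the lattice $V_M\otimes V_N$.
So by~\eqref{eq:fixed},
\begin{equation}\label{eq:coker}
K(M,N)\cong\operatorname{coker}\,(L_M\otimes1+1\otimes L_N).
\end{equation}

The graph $P_n$ has nonsink vertices $(i,j)$ with $1\le i\le j\le n$. Two of
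them are adjacent if they are at distance one, and each vertex $(1,j)$ has one
edge to the sink. We use the following counts from \cite[\S\S4.2 and 5]{FMPSX}:
\begin{equation}\label{eq:counts}
|K(2n+1,2n+1)|=2^na_n^2,\qquad|\sand(P_n)|=a_n,\qquad a_n\text{ is odd}.
\end{equation}

\section{Divisors and primes}\label{sec:primes}

This section contains the analytic part of the argument. The letter $\ell$
denotes a prime. We need three standard results.

\smallskip
\noindent\emph{The fundamental lemma of the sieve} \cite[Theorem~18.11]{Kou}.
Let $\A$ be a finite set, with a subset $\A_\ell$ for each $\ell\le w$. For
squarefree $m$ composed of these primes put $\A_m=\bigcap_{\ell\mid m}\A_\ell$,
with $\A_1=\A$. Suppose $|\A_m|=h(m)Y+r_m$, where $h$ is multiplicative and
$0\le h(\ell)\le\min(3/\ell,3/5)$. For $R\ge w\ge2$, the number of elements of
$\A$ in no $\A_\ell$ is
\begin{equation}\label{eq:FL}
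\bigl(1+O(e^{-\log R/\log w})\bigr)\,Y\prod_{\ell\le w}(1-h(\ell))
+O\Bigl(\sum_{m\le R}|r_m|\Bigr).
\end{equation}

\noindent\emph{The Bombieri--Vinogradov theorem} \cite[Theorem~18.9]{Kou}, in
the form
\begin{equation}\label{eq:BV}
\sum_{q\le x^{2/5}}\Bigl|\pi(x;q,1)-\frac{\li x}{\varphi(q)}\Bigr|
\ll\frac{x}{(\log x)^{10}}.
\end{equation}

\noindent\emph{The Kubilius model} \cite{Ten}. Let $2\le w\le X$, and let $t$ be
a uniformly random positive integer at most $X$. The joint law of the exponents
of the primes $\ell\le w$ in $t$ is within total variation distance
\begin{equation}\label{eq:Kub}
O\bigl(e^{-\log X/\log w}+X^{-1/2}\bigr)
\end{equation}
of the law of independent variables $Z_\ell$ with
$\Pr(Z_\ell=j)=(1-1/\ell)\,\ell^{-j}$.

\smallskip
Let $Q\ge4$ be a power of $2$. Call an odd integer $d$ \emph{$Q$-good} if $kd+1$
is prime for some positive multiple $k$ of $Q$ with $k\le Q\log d$. The next
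lemma uses Romanoff's second moment method, as in Erd\H{o}s and
Odlyzko~\cite{EO}. For the least prime in a fixed class to a varying modulus,
see also~\cite{Granville}. What matters for us is the uniformity in~$z$.

\begin{lemma}\label{lem:good}
There are absolute constants $c,\eta,D_0>0$ with the following property. If
$D\ge D_0$, $2\le z\le D^{\eta}$, and $Q\le\log D$, then at least $cD/\log z$
integers in $(D,2D]$ are $Q$-good and have no prime factor $\le z$.
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the set of integers in $(D,2D]$ with no prime factor
$\le z$. They are all odd. Put $J=\lfloor\log D\rfloor$, and let $\nu(d)$ be the
number of $j\in\{1,\dots,J\}$ for which $jQd+1$ is prime. If $d\in\mathcal{D}$
and $\nu(d)>0$, then $d$ is $Q$-good. We estimate
\[
S_1=\sum_{d\in\mathcal{D}}\nu(d)\qquad\text{and}\qquad
S_2=\sum_{d\in\mathcal{D}}\nu(d)(\nu(d)-1).
\]

\noindent[{\bf Lower bound for $S_1$}]: Fix $j$ and put $k=jQ\le(\log D)^2$. Let
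$\A$ be the set of $d\in(D,2D]$ with $kd+1$ prime, and let $\A_\ell$ consist of
the multiples of $\ell$ in~$\A$. Then
$|\A_m|=\pi(2kD+1;km,1)-\pi(kD+1;km,1)$, so we take
\[
Y=\frac{\li(2kD+1)-\li(kD+1)}{\varphi(k)}\gg\frac{D}{\log D},\qquad
h(m)=\frac{\varphi(k)}{\varphi(km)}.
\]
Here $h(\ell)=1/\ell$ if $\ell\mid k$, and $h(\ell)=1/(\ell-1)$ otherwise. Since
$k$ is even, $h$ satisfies the hypothesis of~\eqref{eq:FL}, and Mertens' theorem
gives $\prod_{\ell\le z}(1-h(\ell))\gg1/\log z$. Apply~\eqref{eq:FL} with $w=z$
and $R=D^{1/3}$. By~\eqref{eq:BV}, the remainders sum to $O(D/(\log D)^8)$. Fix
$\eta\le1/10$ so small that the first factor in~\eqref{eq:FL} is at least $1/2$.
For large $D$ we get $|\A\cap\mathcal{D}|\gg D/(\log z\log D)$. Summing over $j$
gives $S_1\gg D/\log z$.

\smallskip
\noindent[{\bf Upper bound for $S_2$}]: Fix $j\ne j'$, and put $E=jj'|j-j'|$ and
$w=D^{1/10}$. Sift the integers in $(D,2D]$ as follows. For each $\ell$ with
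$5\le\ell\le w$ and $\ell\nmid E$, remove the classes $-(jQ)^{-1}$ and
$-(j'Q)^{-1}$ modulo $\ell$, and also the class $0$ if $\ell\le z$. These
classes are distinct. Every $d\in\mathcal{D}$ with $jQd+1$ and $j'Qd+1$ both
prime survives. By the Chinese remainder theorem we may take $Y=D$, with
$h(\ell)$ the proportion of classes removed and $|r_m|\le m$. Put
$\psi(t)=t/\varphi(t)$. By~\eqref{eq:FL} with $R=w$ and Mertens' theorem, the
number of survivors is
\[
\ll\frac{\psi(E)^3\,D}{\log z\,(\log D)^2}.
\]
Now $\psi(ab)\le\psi(a)\psi(b)$, so the inequality of the means gives
\[
\psi(E)^3\le\psi(j)^9+\psi(j')^9+\psi(|j-j'|)^9.
\]
The standard estimate $\sum_{t\le J}\psi(t)^9\ll J$ shows that the sum of
$\psi(E)^3$ over all pairs $j\ne j'$ is $O(J^2)$. Hence $S_2\ll D/\log z$.

\smallskip
By the Cauchy--Schwarz inequality, the number of $d\in\mathcal{D}$ with
$\nu(d)>0$ is at least
$S_1^2/(S_1+S_2)\ge\frac12\min(S_1,S_1^2/S_2)\gg D/\log z$.
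\end{proof}

We pass from a positive proportion to almost all integers by using disjoint
ranges of primes, a device familiar from the theory of sets of multiples.

\begin{prop}\label{prop:divisor}
There are absolute constants $\delta_0,z_*>0$ such that, if $X\ge z\ge z_*$ and
$Q\le\log z$, then the number of positive integers $t\le X$ with no $Q$-good
divisor exceeding $z$ is $O\bigl(X(\log z/\log X)^{\delta_0}\bigr)$.
\end{prop}

\begin{proof}
Put $\theta=\log z/\log X$, $w=X^{\sqrt\theta}$, and $C=2/\eta$. Let
$z_j=z^{C^j}$, and let $I$ be the largest integer with $z_I\le w$. Thus
$I=\lfloor\log(\theta^{-1/2})/\log C\rfloor$. For $0\le j<I$ consider the
independent random integers
\[
T_j=\prod_{z_j<\ell\le z_{j+1}}\ell^{Z_\ell}.
\]
If $d\le z_{j+1}$ has no prime factor $\le z_j$, then Mertens' theorem gives,
for $z_*$ large,
\[
\Pr(T_j=d)=\frac1d\prod_{z_j<\ell\le z_{j+1}}\Bigl(1-\frac1\ell\Bigr)
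\ge\frac1{2Cd}.
\]
The interval $(z_j^{C/2},z_j^{C}]$ contains at least $\frac C2\log z_j$ disjoint
intervals $(D,2D]$. Lemma~\ref{lem:good} applies to each of them with $z_j$ in
place of $z$. In each, the reciprocals of the integers it provides sum to at
least $c/(2\log z_j)$. So $T_j$ is a $Q$-good integer exceeding $z$ with
probability at least $c/8$.

The probability that this fails for every $j<I$ is at most $(1-c/8)^I$, which is
$O(\theta^{\delta_0})$ for an absolute $\delta_0\in(0,1]$. By~\eqref{eq:Kub}, we
may replace each $T_j$ by the part of a random $t\le X$ composed of primes in
$(z_j,z_{j+1}]$. This changes the probability by
$O(e^{-1/\sqrt\theta}+X^{-1/2})=O(\theta)$.
\end{proof}

\section{Symmetric recurrents on the sandpile grid graph}\label{sec:grid}

\subsection{Some tridiagonal matrices}
Let $N=2n+1$. Identify $V_N$ with $\Z^n$ by taking the values at $1,\dots,n$.
Then $L_N$ is the tridiagonal matrix with diagonal $(2,\dots,2,1)$ and with $-1$
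on the two adjacent diagonals. Put $f_N(u)=\det(L_N-uI)$ and $f_1=1$. We have
$f_3=1-u$, and expansion along the first row gives $f_{N+2}=(2-u)f_N-f_{N-2}$.
By induction,
\begin{equation}\label{eq:f}
f_N(u)=\frac{x^N+1}{x^n(x+1)}\qquad\text{when }u=2-x-x^{-1}.
\end{equation}
In particular $\det L_N=f_N(0)=1$.

\begin{lemma}\label{lem:f}
Let $p$ be an odd prime, and let $N=2n+1$.
\begin{enumerate}
\item If $p\nmid N$, then $f_N$ has $n$ distinct roots in $\overline{\F}_p$,
none equal to $0$ or $4$. Each root $u$ satisfies $u(4-u)^2f_N'(u)^2=N^2$.
\item If $q$ is a power of $p$, then $f_{qN}=\pm(4-u)^{(q-1)/2}f_N^{\,q}$ in
$\F_p[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $u$ as in~\eqref{eq:f}, we have $u=-(1-x)^2/x$ and $4-u=(1+x)^2/x$.

If $p\nmid N$, there are $2n$ elements $x\ne-1$ of $\overline{\F}_p$ with
$x^N=-1$. They form $n$ pairs $\{x,x^{-1}\}$ and give $n$ distinct roots of
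$f_N$, none equal to $0$ or $4$. Differentiating~\eqref{eq:f} at such an $x$
gives $f_N'(u)\,(x^{-2}-1)=Nx^n/(1+x)$. Hence
\[
f_N'(u)^2=\frac{N^2x^{2n+4}}{(1+x)^4(1-x)^2}
=\frac{-N^2x^3}{(1+x)^4(1-x)^2}=\frac{N^2}{u(4-u)^2}.
\]

For part (2), equation~\eqref{eq:f} gives $(4-u)f_N^2=x^N+x^{-N}+2$. Raising
this to the $q$-th power in characteristic $p$ gives
$(4-u)^qf_N^{2q}=(4-u)f_{qN}^2$.
\end{proof}

\subsection{Symmetric recurrents on a $2n\times2n$ sandpile grid graph}
The ring in the next theorem is the symmetric counterpart of the one
in~\cite{ADLSS}. The $2$-primary part and the role of the all-ones class are
treated in~\cite{Two}. We include the short proofs.

\begin{theorem}\label{thm:structure}
Let $n\ge1$ and $N=2n+1$.
\begin{enumerate}
\item There is an isomorphism of groups
$K(N,N)\cong\Z[u]/(f_N(u),f_N(-u))$ taking the class of the all-ones
configuration to $1$.
\item $K(N,N)\cong(\Z/2)^n\oplus\sand(P_n)\oplus\sand(P_n)$.
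\item The recurrents on $\sg_{2n\times2n}$ fixed by all eight symmetries of the
square form a group isomorphic to $(\Z/2)^n\oplus\sand(P_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L_N$ and $f=f_N$. Let $e_1$ be the first standard basis vector of
$\Z^n$, and let $\mathbf1$ be the all-ones vector. The vectors
$e_1,Le_1,\dots,L^{n-1}e_1$ form a basis, since their matrix is triangular with
diagonal entries $\pm1$. We have $L\mathbf1=e_1$ and $\det L=1$, so
$\mathbf1,L\mathbf1,\dots,L^{n-1}\mathbf1$ is a basis too. Thus
$P\mapsto P(L)\mathbf1$ is an isomorphism $\Z[u]/(f)\to V_N$.
By~\eqref{eq:coker},
\[
K(N,N)\cong\Z[u,v]/(f(u),f(v),u+v)\cong\Z[u]/(f(u),f(-u))=:R,
\]
with $\mathbf1\otimes\mathbf1$ going to $1$. This proves (1).

The group $R/2R=\F_2[u]/(f)$ has dimension $n$. By~\eqref{eq:counts}, the
$2$-primary part of $R$ has order $2^n$. It is therefore $(\Z/2)^n$.

Reflection in the main diagonal of the square exchanges $u$ and $v$, so it acts
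on $R$ by $u\mapsto-u$. The odd part of $R$ is the direct sum $R^+\oplus R^-$ of
the subgroups on which this involution is $+1$ and $-1$. Since $f(0)=1$, the
element $u$ is a unit of $R$. Multiplication by $u$ exchanges $R^+$ and $R^-$,
so $R^+\cong R^-$.

Let $B$ be the group in part (3). It is the subgroup of $R$ fixed by the
involution, so its odd part is $R^+$. A vector on the grid with all eight
symmetries is determined by its values on the triangle $1\le i\le j\le n$. As
observed in \cite[\S5]{FMPSX}, the Laplacian of the grid acts on these values as
the reduced Laplacian of $P_n$ at the vertices with $i<j$, and as twice that
Laplacian at the $n$ vertices with $i=j$. By \eqref{eq:fixed} and
\eqref{eq:counts}, $B$ has order $2^na_n$ and its odd part is isomorphic to
$\sand(P_n)$. This proves (2). The $2$-primary part of $B$ has order $2^n$ and
so equals that of $R$, which proves (3).
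\end{proof}

For an odd prime $p$ and an odd $N$, put
\[
r_p(N)=\tfrac12\deg\gcd\bigl(f_N(u),f_N(-u)\bigr),
\]
the greatest common divisor being taken in $\F_p[u]$. By
Theorem~\ref{thm:structure},
\begin{equation}\label{eq:rank}
\rk_p\sand(P_n)=r_p(2n+1),\qquad
\rk_{\mathrm{odd}}K(2n+1,2n+1)=2g_n.
\end{equation}

\subsection{The largest number of generators}
The next proof is a small instance of Stepanov's method; compare
\cite{GV,HBK}. Here one explicit auxiliary polynomial works in every odd
characteristic and gives the optimal bound.

\begin{theorem}\label{thm:most}
For every $n\ge1$,
\[
g_n\le\frac{2n+1}{5},
\]
with equality if and only if $2n+1=5\cdot3^s$ for some $s\ge0$.
\end{theorem}

\begin{proof}
Fix an odd prime $p$. Write $N=2n+1=qN'$, where $q\ge1$ is a power of $p$ and
$p\nmid N'$. Work over $\overline{\F}_p$, and put $f=f_{N'}$ and $r=r_p(N')$.
Let $\epsilon=1$ if $f(-4)=0$, and $\epsilon=0$ otherwise.

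By Lemma~\ref{lem:f}(1), the polynomials $f(u)$ and $f(-u)$ have exactly $2r$
common roots, none equal to $0$, $4$, or $-4$. By Lemma~\ref{lem:f}(2), each of
them has multiplicity $q$ in $\gcd(f_N(u),f_N(-u))$. The only other possible
roots of this divisor are $4$ and $-4$, each with multiplicity
$\epsilon(q-1)/2$. Hence
\begin{equation}\label{eq:lift}
r_p(N)=qr+\epsilon\,\frac{q-1}{2}.
\end{equation}
(For the effect of such a factor $q$ on the full sandpile group,
see~\cite{ADLSS}.)

Now consider
\[
H(u)=(4-u)^2f(u)^2+(4+u)^2f(-u)^2.
\]
It has degree $N'+1$ and leading coefficient $2$, so it is nonzero. At a common
root $u_0$ of $f(u)$ and $f(-u)$, both summands vanish to order two. By
Lemma~\ref{lem:f}(1), the coefficient of $(u-u_0)^2$ in the expansion of $H$ at
$u_0$ is
\[
(4-u_0)^2f'(u_0)^2+(4+u_0)^2f'(-u_0)^2=\frac{N'^2}{u_0}+\frac{N'^2}{-u_0}=0.
\]
So $H$ vanishes to order at least three at $u_0$. If $\epsilon=1$, then $H$ also
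vanishes to order at least two at $4$ and at $-4$. Counting zeros gives
\begin{equation}\label{eq:zeros}
6r+4\epsilon\le N'+1.
\end{equation}

If $N'\ge7$, then \eqref{eq:lift} and \eqref{eq:zeros} give
$r_p(N)\le q(N'+1)/6<N/5$. If $N'=1$, then $r=\epsilon=0$ and $r_p(N)=0$. If
$N'\in\{3,5\}$ and $r=0$, then $r_p(N)\le(q-1)/2<N/5$. By~\eqref{eq:zeros}, the
only remaining case is $N'=5$, $r=1$, $\epsilon=0$, in which $r_p(N)=q=N/5$.

Finally, $f_5(u)=u^2-3u+1$, so $f_5(-u)-f_5(u)=6u$. Since $0$ is not a root of
$f_5$, the remaining case requires $p=3$. It does occur for $p=3$, since then
$f_5(u)=f_5(-u)$. Taking the maximum over $p$ in~\eqref{eq:rank} finishes the
proof.
\end{proof}

\begin{example}
Let $n=7$, so $N=15$. For $p=3$ we have $N'=5$, and $r_3(15)=3$. For $p=5$ we
have $N'=3$, $r=0$, and $f_3(-4)=5$, so $r_5(15)=2$ by~\eqref{eq:lift}. These
ranks account for the factors $3^2$ and $5$ of the entry
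$1305=3^2\cdot5\cdot29$ in the table of Section~\ref{sec:intro}.
\end{example}

\subsection{The typical number of generators}
We now allow rectangles with sides of any parity. We use Weil's bound in the
following form \cite[Theorem~5.41]{LN}. Let $\chi$ be a character of
$\F_p^{\times}$ of order $k>1$, extended by $\chi(0)=0$. If $F\in\F_p[z]$ is
monic, is not a $k$-th power, and has $m$ distinct roots in $\overline{\F}_p$,
then $|\sum_{z\in\F_p}\chi(F(z))|\le(m-1)\sqrt p$.

\begin{prop}\label{prop:weil}
Let $M,N\ge2$, and let $d$ be an odd common divisor of $M$ and $N$. Suppose that
$p=kd+1$ is prime, where $k$ is a multiple of both $4(M)_2$ and $4(N)_2$, and
$16k^3\le d$. Then
\[
\rk_pK(M,N)\ge\frac{d}{20k}.
\]
\end{prop}

\begin{proof}
Let $\mathcal{P}$ be the set of points $(x,y)\in(\F_p^\times)^2$ on the
curve~\eqref{eq:curve} with $x^M=y^N=-1$.

\smallskip
\noindent[{\bf From points to rank}]: Suppose $x^M=-1$ and $x\ne-1$. The
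function $c_x(j)=x^j-x^{-j}$ vanishes at $0$ and $M$, satisfies
$c_x(M-j)=c_x(j)$, and is nonzero at $j=1$. So it is a nonzero element of
$V_M\otimes\F_p$, and $L_Mc_x=(2-x-x^{-1})c_x$. Define $c_y\in V_N\otimes\F_p$
in the same way. If $(x,y)\in\mathcal{P}$ and $x,y\ne-1$, then $c_x\otimes c_y$
lies in the kernel of $L_M\otimes1+1\otimes L_N$ modulo $p$. Such vectors with
distinct values of $x+x^{-1}$ are linearly independent, because they are
eigenvectors of $L_M\otimes1$ with distinct eigenvalues. At most four points of
$\mathcal{P}$ have a coordinate equal to $-1$, and at most four points share a
value of $x+x^{-1}$. By~\eqref{eq:coker},
\begin{equation}\label{eq:points}
\rk_pK(M,N)\ge(|\mathcal{P}|-4)/4.
\end{equation}

\noindent[{\bf Counting points}]: The hypothesis on $k$ shows that
$\F_p^\times$ contains a square root $i$ of $-1$, elements $\xi$ and $\omega$ of
orders $2(M)_2$ and $2(N)_2$, and an element $a_0$ with $a_0^2=\xi\omega$. Put
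$b_0=\xi/a_0$. Then
\[
\xi^M=\omega^N=-1,\qquad a_0b_0=\xi,\qquad a_0/b_0=\omega.
\]
Let $\mu_d$ be the subgroup of $\F_p^\times$ of order $d$.

We parametrize the curve by the discrete exponentials of Duffin~\cite{Duffin}.
For $z\in\F_p\setminus\{\pm1,\pm i\}$ put
\[
a=\frac{z+1}{z-1},\qquad b=\frac{z+i}{z-i},\qquad x=ab,\qquad y=a/b.
\]
Then
\[
x+x^{-1}+y+y^{-1}=(a+a^{-1})(b+b^{-1})
=\frac{2(z^2+1)}{z^2-1}\cdot\frac{2(z^2-1)}{z^2+1}=4.
\]
Let $\mathcal{Z}$ be the set of such $z$ with $a\in a_0\mu_d$ and
$b\in b_0\mu_d$. For $z\in\mathcal{Z}$ we have $x\in\xi\mu_d$ and
$y\in\omega\mu_d$, so $(x,y)\in\mathcal{P}$. Since $xy=a^2$ and squaring is
injective on $a_0\mu_d$, the point $(x,y)$ determines $a$, and hence $z$. Thus
$|\mathcal{P}|\ge|\mathcal{Z}|$.

Let $\chi$ be a character of order $k$. Its kernel is $\mu_d$, so
\[
|\mathcal{Z}|=\frac1{k^2}\sum_{s,t=1}^{k}\chi(a_0^{-s}b_0^{-t})
\sum_{z\in\F_p}\chi\bigl((z+1)^s(z-1)^{2k-s}(z+i)^t(z-i)^{2k-t}\bigr).
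\]
The inner sum is $p-4$ when $s=t=k$. Otherwise the polynomial has four distinct
roots and is not a $k$-th power, so the inner sum has absolute value at most
$3\sqrt p$. Since $p>kd\ge16k^4$, we have $3\sqrt p<3p/(4k^2)$. Therefore
\[
|\mathcal{P}|\ge\frac{p-4}{k^2}-3\sqrt p>\frac{p}{4k^2}-\frac4{k^2}
>\frac{d}{4k}-1.
\]
By~\eqref{eq:points}, the rank is at least $d/(16k)-5/4$. This is at least
$d/(20k)$, because $d/k\ge16k^2\ge256$.
\end{proof}

\begin{theorem}\label{thm:typical}
There is an absolute constant $\delta>0$ such that the following hold for all
positive integers $\alpha$ and $\beta$.
\begin{enumerate}
\item For all $X,y\ge2$,
\[
\#\{2\le t\le X:\rk_{\mathrm{odd}}K(\alpha t,\beta t)\le y\}
\ll_{\alpha,\beta}X\left(\frac{\log y}{\log X}\right)^{\delta}.
\]
\item For all large $X$, there are $\gg X$ odd integers $t\in(X/2,X]$ for which
some prime $p>t$ satisfies
$\rk_pK(\alpha t,\beta t)\gg_{\alpha,\beta}t/\log t$.
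\end{enumerate}
In particular, $\#\{n\le X:g_n\le y\}\ll X(\log y/\log X)^{\delta}$, and
$g_n\gg n/\log n$ on a set of positive lower density.
\end{theorem}

\begin{proof}
Put $\theta=\log y/\log X$. In part (1) we may assume that $\theta$ is smaller
than any fixed absolute constant, since otherwise the bound is trivial. Define
$z$ by $\log z=\sqrt\theta\log X$. Then
\[
\log z=\theta^{-1/2}\log y\ge\theta^{-1/2}\log2,
\]
so we may assume that $z$ is large and that $\sqrt z>y$. Let $Q$ be the largest
power of $2$ not exceeding $\log z$.

We discard two sets of integers $t\le X$. The first consists of those for which
$4(\alpha t)_2$ or $4(\beta t)_2$ does not divide $Q$. For these,
$(t)_2>Q/(4\alpha\beta)$, so there are at most
$4\alpha\beta X/Q\ll_{\alpha,\beta}X\sqrt\theta$ of them. The second consists of
those with no $Q$-good divisor exceeding $z$. By
Proposition~\ref{prop:divisor}, there are $O(X\theta^{\delta_0/2})$ of them.

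Each remaining $t$ has an odd divisor $d>z$ such that $p=kd+1$ is prime, with
$Q\mid k$ and $k\le Q\log d\le(\log d)^2$. As $z$ is large, $16k^3\le d$.
Proposition~\ref{prop:weil} gives
\[
\rk_pK(\alpha t,\beta t)\ge\frac{d}{20(\log d)^2}\ge\sqrt d>y.
\]
This proves (1) with $\delta=\min(\delta_0,1)/2$.

For (2), apply Lemma~\ref{lem:good} with $D=X/2$, $z=2$, and
$Q=4\max((\alpha)_2,(\beta)_2)$. It gives $\gg X$ odd $Q$-good integers
$t\in(X/2,X]$. For each of them, Proposition~\ref{prop:weil} with $d=t$ gives a
prime $p>t$ with $\rk_pK(\alpha t,\beta t)\ge t/(20Q\log t)$.

The last assertions follow from~\eqref{eq:rank} on taking $\alpha=\beta=1$ and
$t=2n+1$.
\end{proof}

\section{The order of the all-twos configuration}\label{sec:order}

In~\cite{FMPSX}, the cyclic group generated by $\two$ is embedded in
$\sand(P_n)$. The next proposition shows that it is a cyclic subgroup of the
largest possible order.

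\begin{prop}\label{prop:exponent}
The order of $\two$ is $\exp\sand(P_n)$. Hence it equals $a_n$ if and only if
$\sand(P_n)$ is cyclic, and for every odd prime $p$,
\begin{equation}\label{eq:deficit}
a_n/\ord(\two)\ge p^{\,r_p(2n+1)-1}.
\end{equation}
\end{prop}

\begin{proof}
The additive order of $1$ in a finite ring is the exponent of its additive
group. By Theorem~\ref{thm:structure}, the all-ones configuration therefore has
order $2\exp\sand(P_n)$. So $\two$ has order $\exp\sand(P_n)$. The rest follows
from \eqref{eq:index}, \eqref{eq:counts}, and \eqref{eq:rank}.
\end{proof}

\begin{theorem}\label{thm:order}
Let $\delta$ be as in Theorem~\ref{thm:typical}.
\begin{enumerate}
\item For $X,y\ge2$, the number of $n\le X$ with $\ord(\two)>3^{-y}a_n$ is
$O\bigl(X(\log y/\log X)^{\delta}\bigr)$. In particular,
\[
\#\{n\le X:\ord(\two)=a_n\}\ll\frac{X}{(\log X)^{\delta}}.
\]
\item There is an absolute $c_1>0$ such that $\ord(\two)\le e^{-c_1n}a_n$ for
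all $n$ in a set of positive lower density.
\item If $\ord(\two)=a_n$, then for every divisor $d$ of $2n+1$, the least prime
congruent to $1$ modulo $4d$ exceeds $\frac13d^{4/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:deficit}, $a_n/\ord(\two)\ge3^{g_n-1}$. So the integers counted in
(1) have $g_n<y+1\le y^2$, and Theorem~\ref{thm:typical} gives the bound. The
particular case follows by taking $y=2$.

For (2), Theorem~\ref{thm:typical}(2) with $\alpha=\beta=1$ gives a set of $n$
of positive lower density, each having a prime $p>n$ with
$r_p(2n+1)\gg n/\log n$. Now apply~\eqref{eq:deficit}.

For (3), suppose $p=kd+1\le\frac13d^{4/3}$ is prime, with $4\mid k$. Then
$27k^3<d$. Proposition~\ref{prop:weil} with $M=N=2n+1$ gives
$2r_p(2n+1)\ge d/(20k)>k^2\ge16$. So $\sand(P_n)$ is not cyclic.
\end{proof}

\begin{remark}\label{rem:finite}
A standard conjecture says that the least prime in a reduced class modulo $q$ is
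$O_\varepsilon(q^{1+\varepsilon})$ for every $\varepsilon>0$. Take $d=2n+1$ in
Theorem~\ref{thm:order}(3). The conjecture for the class $1$ and a single
$\varepsilon<1/3$ then implies that $\ord(\two)=a_n$ for only finitely many~$n$.
\end{remark}

\begin{remark}
Each failure of equality produces a whole progression of failures. If $d$
divides the odd integer $N$, then $f_d$ divides $f_N$ in $\Z[u]$
by~\eqref{eq:f}, so $r_p(d)\le r_p(N)$ for every odd prime~$p$. (For related
embeddings of the full sandpile groups, see~\cite{LS}.) Thus the failure at
$n=6$ found in~\cite{FMPSX} forces $\ord(\two)<a_n$ for every
$n\equiv6\pmod{13}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We end with three problems that these methods leave open.

\medskip
\noindent{\bf 1.} Prove unconditionally that $\ord(\two)=a_n$ for only finitely
many $n$. Are the values $1,2,3,4,5,8,11$ the only ones? The hardest case is
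that of prime $2n+1$, where there is no proper divisor to use. The bound on the
least prime required in Remark~\ref{rem:finite} is stronger than what is known
to follow from the generalized Riemann hypothesis.

\smallskip
\noindent{\bf 2.} Theorem~\ref{thm:order} bounds the ratio $a_n/\ord(\two)$ from
below. How large can it be? In particular, is $\log\ord(\two)$ asymptotic to
$\log a_n$?

\smallskip
\noindent{\bf 3.} Proposition~\ref{prop:weil} needs a large common divisor of
$M$ and $N$. What proportion of the coprime pairs $(M,N)$ have $K(M,N)$ cyclic?

\end{document}
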